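# Rigidity of stationary and finite-dimensional explorations of the Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov, Kang and Vasil'ev, and Tochin and Vasil'ev, determined which members of an explicit family of one-slit stochastic flows can be coupled with the Dirichlet Gaussian free field. We classify such couplings for arbitrary continuous growth. At most three slits can grow, and three occur only for SLE parameters $(10,10,10)$ and $(3,16/3,16/3)$. More generally, if the conditional mean stays in a $d$-parameter analytic family, then its complex derivative is a real rational function with at most $\max(d+3,2d+2)$ poles. For growth from one point the bound is $d+3$. Both bounds are sharp.

## 1. Introduction

### 1.1. Previous results

The Gaussian free field (GFF) with piecewise constant boundary values can be coupled with $\mathrm{SLE}_\kappa(\rho)$ [SS, D, MS1]. Ivanov, Kang and Vasil'ev [IKV] asked a converse question for the slit holomorphic stochastic flows of [ITV],
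$$dw_t=b(w_t)\,dt+\sigma(w_t)\circ dB_t,\tag{1}$$
where $b(z)-2/z$ and $\sigma(z)$ are real polynomials of degree at most two ("real quadratics"). For which flows is there a mean function such that, given the flow up to time $t$, the field is distributed as the pull-back of the original field by $w_t$? Their Proposition 2 lists such flows.

Tochin and Vasil'ev [TV] gave necessary and sufficient conditions for a local coupling. For the Dirichlet covariance, the flows (1) that satisfy them are chordal, dipolar and radial SLE with drift, and some time changes of chordal SLE. To my knowledge this is the strongest classification available. In another direction, Katori and Koshida fix the mean and a multiple-slit equation, and show that the coupling forces Dyson's Brownian motion as the driving process [KK, K].

All these results prescribe the form of the growth. We assume no slit, no stochastic differential equation, no Markov property and no boundary regularity of the mean. We also allow the mean to move in an unknown finite-dimensional family.

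### 1.2. Setting

Fix $\chi\in\mathbb R$. Let $\Phi_D$ be the zero-boundary GFF with covariance $G_D$, where $G_{\mathbb H}(z,w)=\log|(z-\bar w)/(z-w)|$. A mean $u$ is pulled back by a conformal map $\varphi$ to $u\circ\varphi+\chi\arg\varphi'$. The field of [IKV] is $\sqrt2$ times ours, and $\chi=-\sqrt2\,\mathfrak b$ in their notation. The holomorphic function $A=2i\partial u$ transforms by
$$\varphi^*A=\varphi'\,A\circ\varphi+\chi\varphi''/\varphi'.$$
The corresponding Lie derivative is $\mathcal L_vA=(vA+\chi v')'$. Primes always denote $z$-derivatives.

**Definition.** An *exploration* is an adapted process $(D_t,h_t)_{0\le t<\zeta}$, with $\zeta>0$, satisfying the following. There are bounded stopping times $\tau_n<\zeta$ increasing to $\zeta$, and discs $U_n$ centred at $i$, such that:

* **(E1)** The $D_t\ni i$ are decreasing simply connected domains with $D_0=\mathbb H$. Their conformal radius at $i$ is continuous and strictly decreasing.
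* **(E2)** For $t\le\tau_n$ we have $U_n\subset D_t$, and $h_t$ is harmonic in $U_n$ and jointly continuous in $(t,z)$. The function $h_0$ is deterministic.
* **(E3)** For each stopping time $\tau\le\tau_n$, the field $h_\tau+\Phi_{D_\tau}$ has the law of $h_0+\Phi_{\mathbb H}$ on $U_n$. Here $\Phi_{D_\tau}$ is sampled conditionally on $\mathcal F_\tau$.

This includes the Dirichlet couplings of [IKV, TV]. Since $h_t$ is only needed near $i$, interior singularities and multivalued means are allowed.

Let $g_t:D_t\to\mathbb H$ be conformal with $g_t(i)=i$ and $g_t'(i)>0$. After a time change, $g_t'(i)=e^t$. By the Loewner–Kufarev theorem (see [MS2, Theorem 1.1]) there are probability measures $\mu_t$ on $\hat{\mathbb R}=\mathbb R\cup\{\infty\}$ such that, in integrated form,
$$\partial_tg_t=\int V_x(g_t)\,\mu_t(dx),\qquad V_x(z)=\frac{1+z^2}{2}\,s_x(z),\qquad s_x(z)=\frac{1+xz}{z-x}.\tag{2}$$
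The exploration is *one-point* if $\mu_t$ is a Dirac mass for almost every $t$. Its *state* $A_t$ is the germ at $i$ defined by $2i\partial h_t=g_t^*A_t$.

**Definition.** Let $\Theta$ be a second countable real-analytic manifold of dimension $d$. Let $a_\theta(z)$ be real-analytic on an open set $\Omega\subset\Theta\times\mathbb H$ and holomorphic in $z$. An exploration *has $d$ parameters* if, for some such family, the following holds almost surely. For every $t$ there are $\theta$ and a conformal map $w$ of $D_t$ onto $\mathbb H$ with $(\theta,w(i))\in\Omega$ and
$$2i\partial h_t=w^*a_\theta\quad\text{near } i.$$
It is *stationary* if $\Theta$ can be taken to be a point and $\Omega$ connected.

No regularity of $t\mapsto(\theta,w)$ is required. Stationarity says that $h_t=u\circ w_t+\chi\arg w_t'$, up to an additive constant, for one fixed $u$. This is the situation of [IKV, TV].

Call $A$ *rational* if it is a rational function with real coefficients. Its order and residue at $\infty$ are those of $(-1/z)^*A$ at $0$. Thus $\infty$ is not a pole exactly when
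$$A(z)=-2\chi/z+O(z^{-2}),\tag{3}$$
and the residues on the sphere always sum to $-2\chi$. The *degree* of $A$ is its number of poles on the sphere, counted with multiplicity.

A *seed* is a simple pole on $\hat{\mathbb R}$ whose residue $q$ satisfies
$$q-1/q=\chi .$$
Its SLE parameter is $\kappa=4/q^2$. The two roots $q$ and $-1/q$ give $\kappa$ and $16/\kappa$. Degrees and seeds are Möbius invariant.

We now describe the dynamics that will turn out to be forced. Suppose that $\infty$ is not a pole, and write
$$A_t=\sum_{j=1}^k\frac{q_j}{z-x_j(t)}+C_t,\qquad v_t=\sum_{j=1}^k\frac{2\nu_j(t)}{z-x_j(t)}+\sigma_t .$$
Here the $x_j$ are seeds and $C_t$ is the sum of the other principal parts. The speeds $\nu_j\ge0$ and the real quadratic $\sigma_t$ are progressively measurable and locally bounded, and $\sum\nu_j>0$. Write $[f]$ for the sum of the principal parts of $f$ at the poles of $C_t$. Consider the system
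$$\partial_tg_t=v_t\circ g_t,\qquad dx_j=dM_j+\frac{1}{q_j}\operatorname{Res}_{x_j}(v_tA_t)\,dt,\qquad \partial_tC_t=-[v_tC_t]',\tag{S}$$
where the $M_j$ are continuous local martingales with $d\langle M_j,M_l\rangle=\delta_{jl}\kappa_j\nu_j\,dt$. The term $\sigma_t$ allows any normalisation of $g_t$. We understand (S) locally in time, after a rotation of $\mathbb H$ about $i$ that moves the poles away from $\infty$.

For $k=1$, $\nu_1=1$ and $\sigma_t=0$, simple poles of $C_t$ with residues $r_l$ give $\mathrm{SLE}_\kappa(\rho)$ with $\rho_l=2r_l/q_1$. In general (S) is multiple SLE with force points, which may be poles of higher order.

### 1.3. Results

**Theorem A (stationary explorations).**

1. A mean starts a stationary exploration if and only if $A_0$ is rational, has a seed, and has degree at most $3$. Up to a Möbius pull-back and an additive constant, these means are
$$\begin{aligned}
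&q\arg z+\alpha\operatorname{Im}z,\\
&q\arg z+(r+\alpha)\arg(z-2)+(r-\alpha)\arg(z+2),\\
&q\arg z+r\arg(z^2+4)+\alpha\log\left|\tfrac{z-2i}{z+2i}\right|,
\end{aligned}$$
where $q-1/q=\chi$, $\kappa=4/q^2$, $r=q(\kappa-6)/4$ and $\alpha\in\mathbb R$.
2. The stationary explorations are exactly the solutions of (S) started from these states, with arbitrary speeds. If only the seed at $0$ is used, they are respectively chordal, dipolar and radial $\mathrm{SLE}_\kappa$ with drift, up to time change and stopping.
3. At most three seeds can be used. Two occur for every $\chi$, with any combination of $\kappa$ and $16/\kappa$. Three occur exactly for the parameters $(10,10,10)$, where $\chi^2=9/10$, and $(3,16/3,16/3)$, where $\chi^2=1/12$. Each case with $k=2$ or $3$ seeds is realised by an autonomous holomorphic stochastic flow driven by $k$ Brownian motions.

**Theorem B (finite-dimensional explorations).**

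1. A mean starts an exploration with finitely many parameters if and only if $A_0$ is rational.
2. For an exploration with $d$ parameters, almost surely every $A_t$ is rational and
$$\deg A_t\le\max(d+3,\;2d+2).$$
If the exploration is one-point, then $\deg A_t\le d+3$. Both bounds are attained for every $d\ge0$ and every $\chi$.
3. For such an exploration, almost surely $\mu_t$ is carried by the poles of $A_t$ on $\hat{\mathbb R}$ for almost every $t$. On an open dense set of times the exploration solves (S).

The new content is the necessity in both theorems and the sharp bounds. The proof that (S) gives a coupling is the standard Itô computation. For simple poles this direction, including the case of several curves, is essentially known [D, MS1, KK, KM]. Higher-order poles appear in the $\mathrm{SLE}_4$ martingales of [DKP]. We treat only the Dirichlet covariance, and we do not classify continuations through collisions of poles.

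The use of tangency conditions and Lie brackets comes from the theory of finite-dimensional realisations of stochastic evolution equations [BS, F, FT]. The role of the Witt algebra in SLE is familiar from [BB]. The extra difficulty here is that $\mu_t$ is an arbitrary adapted control, so no vector fields are given in advance.

## 2. The state process

The following criterion is standard; compare [SS, D, IK, TV].

**Lemma 1.** Given (E1) and (E2), condition (E3) holds if and only if, for $z,w\in U_n$ and up to time $\tau_n$, the process $h_t(z)$ is a local martingale and
$$d\langle h(z),h(w)\rangle_t=-dG_{D_t}(z,w).$$

*Proof.* For a real test function $\eta$ on $U_n$, put
$$X_t=(h_t,\eta),\qquad \mathcal E_t=\iint G_{D_t}\,\eta\otimes\eta,\qquad Z_t=e^{iX_t-\mathcal E_t/2}.$$
Condition (E3) says that $\mathbb EZ_\tau=Z_0$ for all $\eta$ and $\tau\le\tau_n$. Equivalently, each bounded continuous process $Z_{t\wedge\tau_n}$ is a martingale.

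Since $Z\neq0$ and $\mathcal E$ is continuous and monotone, $X$ is then a semimartingale. Take imaginary and real parts of the drift of $dZ/Z$. This shows that $Z$ is a martingale exactly when $X$ is a local martingale with $d\langle X\rangle=-d\mathcal E$. Point values of harmonic functions are pairings with radial test functions, which gives the pointwise statement. ∎

If $\partial_tg_t=v_t\circ g_t$ with $v_t$ as in (S), differentiating $G_{\mathbb H}(g_t(z),g_t(w))$ gives Hadamard's formula
$$-\partial_tG_{D_t}(z,w)=4\sum_j\nu_j\operatorname{Im}\frac1{g_t(z)-x_j}\operatorname{Im}\frac1{g_t(w)-x_j}.\tag{4}$$
For finite $x$ we have
$$s_x=x+\frac{1+x^2}{z-x}=-z+\frac{1+z^2}{z-x},\qquad V_x=\frac{(1+x^2)^2}{2(z-x)}+\text{a real quadratic}.\tag{5}$$
So for (2) the formula reads
$$-\partial_tG_{D_t}(z,w)=\int\operatorname{Im}s_x(g_t(z))\,\operatorname{Im}s_x(g_t(w))\,\mu_t(dx).\tag{6}$$

We view states as elements of $\mathcal O=\mathbb C[[z-i]]\cong\mathbb R^{\mathbb N}$, with the product topology. A *coordinate* $\ell$ is the real or imaginary part of a Taylor coefficient. Let $\mathcal P$ be the compact space of probability measures on $\hat{\mathbb R}$.

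**Lemma 2.** If $F$ is a smooth function of finitely many coordinates, then $F(A_t)$ is a continuous semimartingale with drift $\mathcal G_{\mu_t}F(A_t)\,dt$, where
$$\mathcal G_\mu F(A)=\int\Big(\tfrac12\,d^2F_A(s_x',s_x')-dF_A(\mathcal L_{V_x}A)\Big)\mu(dx).$$
Its quadratic variation has density $\int dF_{A_t}(s_x')^2\,\mu_t(dx)$. The function $\mathcal G_\mu F(A)$ is continuous on $\mathcal O\times\mathcal P$.

*Proof.* Let $H_t=2i\partial h_t$ and $\Lambda_tf=g_t'\,f\circ g_t$. Each coordinate of $H_t$ is a pairing of $h_t$ with a test function. By Lemma 1 and (6), these coordinates are local martingales and
$$d\langle\ell(H),\tilde\ell(H)\rangle=\int\ell(\Lambda_ts_x')\,\tilde\ell(\Lambda_ts_x')\,\mu_t(dx)\,dt.$$
Because $g_t(i)=i$, the operator $\Lambda_t$ is triangular and invertible on $\mathcal O$, with absolutely continuous entries. For fixed $f\in\mathcal O$,
$$\partial_t(g_t^*f)=\Lambda_t\int\mathcal L_{V_x}f\,\mu_t(dx).$$
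The product rule therefore gives, coordinate by coordinate,
$$dA_t=\Lambda_t^{-1}dH_t-\int\mathcal L_{V_x}A_t\,\mu_t(dx)\,dt.\tag{7}$$
Now apply Itô's formula. Continuity holds because $x\mapsto s_x$ is continuous from $\hat{\mathbb R}$ to $\mathcal O$. ∎

A rotation $\varphi$ of $\mathbb H$ about $i$ acts on $\mathcal O$ by the affine homeomorphism $\varphi^*$. We have $s_x\circ\varphi=s_{\varphi^{-1}(x)}$, and $\varphi$ preserves the vector field $1+z^2$. Hence $\mathcal G$, and the notions defined from it below, are equivariant under rotations. We use this to move finitely many boundary points away from $\infty$.

## 3. Patches and strata

A *patch* of dimension $n$ is a set $\mathcal N=\psi(U)\subset\mathcal O$. Here $U\subset\mathbb R^n$ is open, $\psi$ has smooth coordinates, and $\pi\circ\psi=\mathrm{id}$ for a continuous affine map $\pi:\mathcal O\to\mathbb R^n$. Every immersion into $\mathcal O$ locally parametrises a patch. The functions
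$$F_\ell=\ell-\ell\circ\psi\circ\pi$$
depend on finitely many coordinates and vanish on $\mathcal N$. Moreover $T_A\mathcal N=\bigcap_\ell\ker (dF_\ell)_A$.

**Lemma 3.** The states of an exploration with $d$ parameters lie in a deterministic countable union of patches $\mathcal M$ with the following property. At each $A\in\mathcal M$, the space $T_A\mathcal M$ and the vectors $\mathcal L_\sigma A$, with $\sigma$ a real quadratic, together span a space of dimension at most $d+3$.

*Proof.* Let
$$P=\{(\varphi,\theta)\in PSL_2(\mathbb R)\times\Theta:(\theta,\varphi(i))\in\Omega\},\qquad\Psi(\varphi,\theta)=\varphi^*a_\theta\in\mathcal O.$$
All states lie in $\Psi(P)$. The image of $d\Psi_p$ has dimension at most $d+3$ and contains every $\mathcal L_\sigma\Psi(p)$. So it suffices to cover $\Psi(P)$ by countably many patches parametrised by restrictions of $\Psi$ to submanifolds.

We do this for $\Psi(P')$, where $P'\subset P$ is a connected analytic submanifold, by induction on $\dim P'$. Let $r$ be the maximal rank of $d\Psi$ on $P'$. If $r=0$, the image is a point. Otherwise let $f\not\equiv0$ be an $r\times r$ minor in a connected chart.

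Near a point where $f\ne0$, complete the $r$ corresponding coordinates of $\Psi$ to a chart. Then $\Psi$ does not depend on the other variables, so its local image is a patch. The set $\{f=0\}$ is covered by the analytic hypersurfaces $\{\partial^\gamma f=0,\ d\partial^\gamma f\neq0\}$, with $\gamma$ a multi-index. The induction hypothesis applies to their components. ∎

The *type* of a rational state records the orders of its poles on $\hat{\mathbb R}$ and the orders of its poles in $\mathbb H$. A *stratum* is the set of rational states of one type.

**Lemma 4.** For $N\geq1$, the set $\mathcal R_N$ of rational states of degree at most $N$ is closed in $\mathcal O$. Each point of a stratum has a neighbourhood in that stratum which is a patch. If $\infty$ is not a pole of $A$, the tangent vectors to the stratum at $A$ are rational functions. They have poles only at poles of $A$, of order at most $m+1$ at a pole of order $m$.

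*Proof.* A real polynomial $Q\neq0$ of degree at most $N$ defines a divisor of degree $N$, with $\infty$ counted $N-\deg Q$ times. Then $A$ is rational with polar divisor bounded by this divisor if and only if
$$QA+\frac{2\chi}{N}Q'\ \text{ is a real polynomial of degree at most }N-2.$$
At $\infty$ this follows from (3) when $\deg Q=N$. Otherwise use that the order at $\infty$ is at most $m\geq1$ exactly when $A=O(z^{m-2})$.

If $A_n\to A$ with $A_n\in\mathcal R_N$, normalise the polynomials $Q_n$ and pass to a convergent subsequence. The displayed condition passes to the limit, so $A\in\mathcal R_N$.

If all $A_n$ and $A$ have the same type, the same argument shows that their polar divisors and numerators converge. The number of distinct poles is constant, so the positions and Laurent coefficients of the poles converge. These data, subject to reality and the residue sum, therefore parametrise a neighbourhood of $A$ in its stratum. Differentiating the partial fraction expansion shows that this parametrisation is an immersion, since the leading coefficients are nonzero. It also gives the last claim. ∎

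We record one more fact. Let $C$ be a real sum of principal parts at finite poles, of total order $N_0$. For $v$ holomorphic near these poles,
$$[vC]'=0\iff v\text{ vanishes on the polar divisor of }C.\tag{8}$$
In particular, $\sigma\mapsto[\sigma C]'$ has rank $\min(N_0,3)$ on real quadratics.

## 4. Tangency

Call $\mu\in\mathcal P$ *admissible* for a patch $\mathcal N$ at $A\in\mathcal N$ if
$$\mathcal G_\mu(F_\ell^2)(A)=\mathcal G_\mu F_\ell(A)=0\quad\text{for all }\ell.$$
The first condition says $\int dF_\ell(s_x')^2\mu(dx)=0$, that is,
$$s_x'\in T_A\mathcal N\quad\text{for all }x\in\operatorname{supp}\mu.\tag{T1}$$
The functions $s_x'$ are linearly independent, so $\mu$ has finite support.

For each atom $x$, choose a curve $\gamma_x$ in $\mathcal N$ with $\gamma_x(0)=A$ and $\dot\gamma_x(0)=s_x'$. Differentiating $F_\ell\circ\gamma_x=0$ twice turns the second condition into
$$\sum_x\mu(\{x\})\Big(\mathcal L_{V_x}A+\tfrac12\ddot\gamma_x(0)\Big)\in T_A\mathcal N.\tag{T2}$$

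**Lemma 5.** A measure admissible for a stratum at $A$ is carried by seeds of $A$.

*Proof.* Rotate so that all poles and atoms are finite. Let $x$ be an atom and put $\lambda=1+x^2$, so that $s_x'=-\lambda/(z-x)^2$. By (T1) and Lemma 4, $x$ is a pole of $A$, say of order $m$. Tangent vectors, and the terms of (T2) from other atoms, have order at most $m+1$ at $x$. So the term from $x$ must too.

If $m\ge2$, take $\gamma_x(\varepsilon)=A+\varepsilon s_x'$. Then $\ddot\gamma_x=0$, while $\mathcal L_{V_x}A$ has order exactly $m+2$. This is impossible, so $m=1$.

Let $q$ be the residue, and let $\gamma_x$ move the pole to $x-\varepsilon\lambda/q$. Then $\ddot\gamma_x(0)=2\lambda^2q^{-1}(z-x)^{-3}$. By (5), the coefficient of $(z-x)^{-3}$ in $\mathcal L_{V_x}A+\frac12\ddot\gamma_x(0)$ is $\lambda^2(\chi-q+1/q)$. It must vanish. ∎

Call a compact set $\hat K\subset\mathcal O\times\mathcal P$, with projection $K\subset\mathcal O$, *viable* if the following holds. Whenever $(A,\mu)\in\hat K$ and a patch contains a neighbourhood of $A$ in $K$, the measure $\mu$ is admissible for that patch at $A$.

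**Lemma 6.**

(a) Fix a patch $\mathcal N$. Almost surely, $\mu_t$ is admissible for $\mathcal N$ at $A_t$ for almost every $t$ in the interior of $\{t:A_t\in\mathcal N\}$.

(b) Let $\Gamma\subset\mathcal O$ be compact and let $I$ be a nondegenerate compact interval. Suppose that the event
$$\Xi=\{I\subset[0,\zeta)\text{ and } A_t\in\Gamma\text{ for all }t\in I\}$$
has positive probability. Let $\hat K$ be the support of the image of $\mathbb P|_\Xi\otimes dt|_I$ under $(A_t,\mu_t)$. Then $\hat K$ is viable, and almost surely on $\Xi$ we have $A_t\in K$ for all $t\in I$.

*Proof.* (a) Almost surely, on every interval where a continuous semimartingale is constant, its quadratic variation is constant. Hence so are its martingale part [RY, Proposition IV.1.13] and its drift part. Apply this to $F_\ell(A_t)$ and $F_\ell(A_t)^2$, using countably many cut-offs to make the $F_\ell$ globally defined.

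(b) The set $\hat K\subset\Gamma\times\mathcal P$ is compact. Almost surely on $\Xi$, we have $A_t\in K$ for almost every $t\in I$, hence for every $t\in I$ by continuity.

Suppose $K\cap U\subset\mathcal N$, where $U\subset\mathcal O$ is open and the $F_\ell$ are defined on $U$. By (a), the admissibility equations hold almost everywhere on $U\times\mathcal P$ for the image measure. By continuity they hold on all of $\hat K\cap(U\times\mathcal P)$. ∎

## 5. Rationality and the degree bound

**Proposition 7.** Let $\hat K$ be viable, with $K$ contained in a patch $\mathcal M$ as in Lemma 3. Then $K\subset\mathcal R_{\max(d+3,2d+2)}$. If all measures occurring in $\hat K$ are Dirac masses, then $K\subset\mathcal R_{d+3}$.

*Proof.* The sets $\mathcal R_N$ are closed. So it suffices to find one state of the required degree in any given nonempty relatively open subset of $K$.

Starting from that subset, we repeatedly *shrink*, meaning that we pass to a nonempty relatively open subset, still called $K$. Shrinking preserves local compactness, and hence Baire's theorem. It also preserves the viability condition at the remaining points.

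Among all patches containing some shrinking of $K$, choose $\mathcal N$ of least dimension $n\le d+3$. Shrink so that $K\subset\mathcal N$. From now on $\mathcal N$ is shrunk along with $K$. Then:

$(\ast)$ *If a smooth function on $\mathcal N$ vanishes on $K$, all its derivatives vanish on $K$.*

Indeed, a nonzero differential at a point of $K$ would place a relatively open part of $K$ in a patch of dimension $n-1$. Iterating gives the higher derivatives. Thus identities valid on $K$ may be differentiated along any vector field on $\mathcal N$.

We regard $A$ as an $\mathcal O$-valued function on $\mathcal N$. For a vector field $Z$ on $\mathcal N$ we then have $ZA\in T_A\mathcal N$.

**Step 1: the atoms can be chosen smoothly.** The function $f_\ell(A,x)=(dF_\ell)_A(s_x')$ is smooth on $\mathcal N\times\hat{\mathbb R}$ and analytic in $x$. For each $A$, some $f_\ell(A,\cdot)$ is not identically zero, because the $s_x'$ span an infinite-dimensional space. By (T1), every atom of an admissible measure is therefore a simple zero of some $\partial_x^jf_\ell(A,\cdot)$.

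By the implicit function theorem, all pairs $(A,\text{atom})$ lie on countably many graphs $\xi_\alpha:\Gamma_\alpha\to\hat{\mathbb R}$. Here $\Gamma_\alpha\subset\mathcal N$ is compact and $\xi_\alpha$ is smooth near $\Gamma_\alpha$.

Fix indices $\alpha_1,\dots,\alpha_k$ and an integer $m\geq1$. Consider the set of $A\in K\cap\bigcap_j\Gamma_{\alpha_j}$ with two properties:

* the points $\xi_{\alpha_j}(A)$ are at mutual spherical distance at least $1/m$;
* $(A,\sum_j\mu_j\delta_{\xi_{\alpha_j}(A)})\in\hat K$ for some weights $\mu_j\ge1/m$.

These sets are closed in $K$, there are countably many of them, and they cover $K$. By Baire's theorem one of them has nonempty interior.

After shrinking and rotating, we thus have smooth real functions $x_1,\dots,x_k$ on $\mathcal N$ with distinct values. For each $A\in K$ there is $(A,\mu)\in\hat K$ with $\operatorname{supp}\mu=\{x_1(A),\dots,x_k(A)\}$. In the Dirac case $k=1$.

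**Step 2: tangent vector fields.** By (T1) there are smooth vector fields $E_j$ on $\mathcal N$ with
$$E_jA=s_{x_j}'\quad\text{on }K.$$
For instance, take $d\pi(s'_{x_j})$ in the chart of the patch. Use the integral curves of $E_j$ in (T2). By $(\ast)$, $E_jE_jA=(E_jx_j)\,\partial_xs'_{x}|_{x=x_j}$ on $K$. So at each point of $K$ there are $\mu_j>0$ with
$$\sum_j\mu_jY_j\in T_A\mathcal N,\qquad Y_j=\mathcal L_{V_{x_j}}A+R_j',\qquad R_j=\frac{(E_jx_j)(1+z^2)}{2(z-x_j)^2}.\tag{9}$$

The $\mu_j$ need not be smooth, but (9) shows that the $Y_j$ are linearly dependent modulo $T_A\mathcal N$. Shrink to a neighbourhood of a point where their rank modulo $T_A\mathcal N$ is maximal over $K$. After relabelling, Cramer's rule gives smooth functions $c_j$ with $c_1=1$ and $\sum c_jY_j\in T_A\mathcal N$ on $K$. Hence there is a smooth vector field $Y$ with
$$YA=\mathcal L_VA+R'\ \text{ on }K,\qquad V=\sum_jc_jV_{x_j},\qquad R=\sum_jc_jR_j.$$

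**Step 3: the states are rational.** Consider functions $p(z)/\prod_j(z-x_j)^m$, where $p$ is a real polynomial whose coefficients are smooth on $\mathcal N$. Say that a vector field $Z$ *has symbol* $(v,r)$ if $v$ and $r$ are such functions and $ZA=\mathcal L_vA+r'$ on $K$. Thus $E=E_1$ has symbol $(0,s_{x_1})$, and $Y$ has symbol $(V,R)$.

Let $Z_1,Z_2$ have symbols $(v_1,r_1)$ and $(v_2,r_2)$. By $(\ast)$,
$$Z_1Z_2A=\mathcal L_{Z_1v_2}A+(Z_1r_2)'+(v_2\,Z_1A)'\quad\text{on }K.$$
Also $v_2\mathcal L_{v_1}A-v_1\mathcal L_{v_2}A=wA+\chi w'$, where $w=v_2v_1'-v_1v_2'$. Therefore $[Z_1,Z_2]$ has symbol
$$\big(Z_1v_2-Z_2v_1+v_2v_1'-v_1v_2',\ \ Z_1r_2-Z_2r_1+v_2r_1'-v_1r_2'\big).\tag{10}$$

Write $\operatorname{ord}$ for the order of the pole at $z=x_1$, at points of $K$; a regular function has order $0$. The Laurent coefficients at $x_1$ are smooth on $\mathcal N$. So, by $(\ast)$, applying a vector field raises an upper bound for $\operatorname{ord}$ by at most one. We have $\operatorname{ord}V=1$.

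*Case 1: $Ex_1\neq0$ somewhere on $K$.* Shrink so that this holds everywhere. By (10), the field $(\operatorname{ad}E)^mY$ has a symbol with first component $E^mV$. This has order exactly $m+1$.

*Case 2: $Ex_1=0$ on $K$.* Then $\operatorname{ord}R=0$. The field $[E,Y]$ has symbol
$$(EV,\ ER-Ys_{x_1}+Vs_{x_1}').$$
The first component has order $0$, since $c_1=1$ and $Ex_1=0$. The second has order exactly $3$, coming from its last term.

Suppose that $Z$ has symbol $(v,r)$ with $\operatorname{ord}r=m\ge3$ and $\operatorname{ord}v\le m-3$. Then $[Z,Y]$ has symbol
$$(ZV-Yv+Vv'-vV',\ \ ZR-Yr+Vr'-vR').$$
The first component has order at most $m-1$. In the second, $Vr'$ has order exactly $m+2$, and the other terms have order at most $m+1$. So the hypothesis holds again with $m+2$ in place of $m$.

In either case we obtain infinitely many tangent fields whose pairs $(v,r')$ are linearly independent at every $A\in K$. Fix such an $A$, and take $n+2$ of these fields. Since $\dim T_A\mathcal N=n$, a nontrivial real combination of their symbols satisfies both
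$$(vA+\chi v'+r)'=0\qquad\text{and}\qquad\operatorname{Im}(vA+\chi v'+r)(i)=0.$$
Thus $vA+\chi v'+r=c\in\mathbb R$. If $v=0$, then $r'=0$, contrary to independence. Hence $A=(c-\chi v'-r)/v$ is rational.

**Step 4: counting poles.** The rational states form a countable union of compact subsets of patches of strata. By Baire's theorem, shrink so that $K$ lies in one such patch. Rotate and shrink so that $\infty$ is not a pole. By viability and Lemma 5, the $x_j$ are seeds. After shrinking, their residues $q_j$ are constant, and
$$A=\sum_{j=1}^k\frac{q_j}{z-x_j}+C(\beta)\quad\text{on }K.\tag{11}$$
Here $\beta$ lists, in real coordinates, the positions and Laurent coefficients of the other poles. Since the stratum is locally a patch, $\beta$ extends smoothly to $\mathcal N$. Let $N_0$ be the total order of these other poles, so that $\deg A=k+N_0$.

We claim that
$$N_0\le n-1\le d+2.\tag{12}$$

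Differentiating (11) shows that $(x,\beta)$ is an immersion of $\mathcal N$ at points of $K$. Comparing principal parts in $E_jA=s'_{x_j}$ gives, on $K$,
$$E_j\beta=0,\qquad E_jx_l=0\ \ (l\ne j),\qquad E_jx_j\ne0.$$
Complete $x_1,\dots,x_k$ to local coordinates $(x,y)$ using $n-k$ components $y$ of $\beta$. On $K$, the field $E_j$ is a nonzero multiple of $\partial_{x_j}$, so $\partial_{x_j}\beta=0$ there. By $(\ast)$, all $x$-derivatives of positive order of $\beta$ and of $\partial_y\beta$ vanish on $K$.

Taking principal parts at the poles of $C$ in (9) shows that the $n$ vectors
$$\partial_{y_1}C,\dots,\partial_{y_{n-k}}C,\quad[V_{x_1}C]',\dots,[V_{x_k}C]'\tag{13}$$
are linearly dependent on $K$. The first $n-k$ are independent, since they equal $\partial_{y_l}A$.

Every $n\times n$ minor of (13) is a smooth function of $(x,\beta,\partial_y\beta)$ and is rational in $x$. By $(\ast)$ it vanishes to infinite order on $K$. Fix a point of $K$, and freeze $\beta$ and $\partial_y\beta$ at their values there. This does not change the Taylor series of the minor in $x$ at that point. So the frozen minors vanish identically in $x$.

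It follows that any $k$ of the vectors $[V_\xi C]'$, with $\xi$ real and not a pole of $C$, are dependent modulo a fixed space of dimension $n-k$. These vectors therefore span a space of dimension at most $n-1$. That space also contains their $\xi$-derivatives. By (5),
$$\partial_\xi^jV_\xi=\frac{j!}2\,\frac{(1+z^2)^2}{(z-\xi)^{j+1}}\qquad(j\ge1).$$
A nontrivial combination of these functions, for $1\le j\le N_0$, has the form $(1+z^2)^2p(z)/(z-\xi)^{N_0+1}$ with $p\neq0$ and $\deg p<N_0$. It cannot vanish on the polar divisor of $C$, which has degree $N_0$ and avoids $\pm i$. By (8), the span has dimension at least $N_0$. This proves (12).

Next, (T1) for $\mathcal M$ gives $s'_{x_j}\in T_A\mathcal M$. The map $f\mapsto[f]$ kills these $k$ independent vectors and sends $\mathcal L_\sigma A$ to $[\sigma C]'$. Lemma 3 and (8) give
$$k+\min(N_0,3)\le d+3.\tag{14}$$

If $N_0\le3$, then (14) gives $\deg A\le d+3$. If $N_0>3$, then $k\le d$, and (12) gives $\deg A\le2d+2$. If $k=1$, then (12) gives $\deg A\le d+3$. ∎

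**Proof of the bounds in Theorem B(2).** Cover the patches of Lemma 3 by countably many compact subsets $\Gamma$. For each $\Gamma$ and each interval $I$ with rational endpoints, apply Lemma 6(b) and Proposition 7. In the one-point case $\hat K$ contains only Dirac masses, since these form a closed subset of $\mathcal P$.

So almost surely the bound holds on every rational interval during which the state stays in one $\Gamma$. The closed sets $\{t:A_t\in\Gamma\}$ cover $[0,\zeta)$. By Baire's theorem, such intervals have dense union. Since $A_t$ is continuous and $\mathcal R_N$ is closed, the bound holds for every $t$. ∎

Taking $t=0$ proves the necessity in Theorem B(1).

## 6. The dynamics

**Proof of Theorem B(3).** Cover the strata by countably many patches, which are open in the strata. For each patch and each $\ell$, the occupation times formula gives
$$\int 1_{\{F_\ell(A_t)=0\}}\,d\langle F_\ell(A)\rangle_t=0.$$
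So for almost every $t$, condition (T1) holds for the stratum of $A_t$. By Lemma 4, $\mu_t$ is then carried by poles.

Let $\mathcal T$ be the open set of times near which the type of $A_t$ is constant. It is dense, by the Baire argument just used. By Lemma 4, it is covered by countably many stochastic intervals of the following kind. Each starts at a rational time and ends on exit from a compact subset of a patch of a stratum. After a rotation, no state of this patch has a pole at $\infty$.

On such an interval the positions and Laurent coefficients of the poles are semimartingales, by Lemma 2. By Lemmas 6(a) and 5, $\mu_t$ is carried by seeds for almost every $t$. At a seed $x$, the tangent vector $s_x'$ moves $x$ and nothing else. Hence only positions of simple real poles have martingale parts, and these parts are mutually orthogonal.

Apply Itô's formula to the partial fraction expansion of $A_t$, and compare with (7). Neither the second-order terms nor $\mathcal L_{V_x}A_t$ have residues. So all residues are constant, and the seeds $x_1,\dots,x_k$ remain seeds.

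Put $\nu_j=\frac14(1+x_j^2)^2\mu_t(\{x_j\})$. By (5), the field $v_t=\int V_x\,\mu_t(dx)$ has the form required in (S). By Lemma 2, $q_j^2\,d\langle x_j\rangle=4\nu_j\,dt$. The coefficient of $(z-x_j)^{-2}$ in $-\mathcal L_{v_t}A_t$ is $\operatorname{Res}_{x_j}(v_tA_t)$, which gives the drift of $x_j$. The principal parts at the other poles give $\partial_tC_t=-[v_tC_t]'$. This is (S). ∎

We now prove the converse. The last equation of (S) is an ordinary differential equation for the positions and Laurent coefficients of the poles of $C_t$, and it keeps their residues constant. If the $\nu_j>0$ and $\sigma_t$ are smooth functions of the state, then (S) has a solution up to a positive stopping time.

**Lemma 8.** Every solution of (S), run while $g_t(i)$ is defined, gives an exploration with $2i\partial h_t=g_t^*A_t$. The process $h_t$ is determined by the solution and $h_0$.

*Proof.* The field $-v_t$ is a Herglotz vector field. Hence $g_t$ maps a decreasing family of simply connected domains conformally onto $\mathbb H$ [CDG, Theorem 1.11]. By (4), the conformal radius decreases continuously and strictly.

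Let $f_t$ be the termwise primitive of the partial fraction expansion of $A_t$. Using continuous branches near $i$, set
$$h_t=\operatorname{Im}\big(f_t\circ g_t+\chi\log g_t'\big)+\text{const}.$$
We have $q_j\kappa_j/2=2/q_j$. So the Itô drift of the expression in parentheses is the following function, evaluated at $g_t$:
$$v_tA_t+\chi v_t'-[v_tC_t]-\sum_j\left(\frac{\operatorname{Res}_{x_j}(v_tA_t)}{z-x_j}+\frac{2\nu_j/q_j}{(z-x_j)^2}\right).$$
This is a real rational function. Its double pole at $x_j$ has coefficient $2\nu_j(q_j-\chi-1/q_j)=0$. All other principal parts cancel by construction. It is bounded at $\infty$ by (3). So it is a real constant, and
$$dh_t(z)=-\sum_jq_j\operatorname{Im}\frac1{g_t(z)-x_j}\,dM_j.$$
Now (4) and Lemma 1 give (E3).

Suppose $h_t+c_t$ also gives an exploration, with $c_t$ independent of $z$ and $c_0=0$. By Lemma 1, $c$ is a local martingale and $d\langle c\rangle=-2\,d\langle c,h(z)\rangle$ for all $z$. No combination of the functions $\operatorname{Im}(z-x_j)^{-1}$ is a nonzero constant. Hence $\langle c\rangle=0$ and $c=0$. ∎

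**Lemma 9.** Let a solution of (S) start from a state of degree $N$. If $N\le3$, the exploration is stationary. If $N>3$, it has $N-3$ parameters up to a positive stopping time.

*Proof.* Near a given state, the states with the same type and residues form an analytic manifold $\mathcal X$, and (S) moves within it. A pole of order $m$ contributes its position and $m-1$ coefficients, so $\dim\mathcal X=N$. The Möbius group acts locally on $\mathcal X$. By (8) with $C=A$, its orbits have dimension $\min(N,3)$.

If $N\le3$, the orbits are open, so a continuous path stays in one orbit. If $N>3$, take as the family an analytic slice of dimension $N-3$ transverse to the orbit. Its Möbius images cover a neighbourhood of $A_0$ in $\mathcal X$. ∎

## 7. Completion of the proofs

**Sharpness in Theorem B(2).** Take a seed and $d+2$ further simple real poles, with total residue $-2\chi$, and grow from the seed. By Lemma 9 this gives a one-point exploration with $d$ parameters and degree $d+3$.

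For the other bound let $d\ge1$, and take seeds $x_1<\dots<x_d$. Let $Q$ be monic with $d+2$ simple real zeros: one in each interval $(x_j,x_{j+1})$, and three to the left of $x_1$. Let $C$ have simple poles at these zeros, with nonzero residues making the total residue $-2\chi$. Put
$$v_t(z)=\frac{Q(z)}{\prod_{j}(z-x_j(t))}.$$
Both $Q(x_j)$ and $\prod_{l\ne j}(x_j-x_l)$ have sign $(-1)^{d-j}$. So the residues of $v_t$ are positive, and $v_t$ has the form required in (S).

By (8), $C_t=C$ solves the last equation of (S). Up to a positive stopping time, the state therefore depends only on the $d$ parameters $x_1,\dots,x_d$. Its degree is $2d+2$. ∎

**Sufficiency in Theorem B(1).** Let $A_0$ be rational. After a rotation, $\infty$ is not a pole. Choose a real point $x_0$ that is not a pole and a root $q$ of $q-1/q=\chi$. Put $\kappa=4/q^2$.

We use the existence of $\mathrm{SLE}_\kappa(-1;-1)$ with force points $x_0^-$ and $x_0^+$ [MS1, Section 2.2]. It gives continuous processes $y_-\le x\le y_+$, started at $x_0$, which solve in integrated form
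$$dx=\sqrt\kappa\,dB-\sum_\pm\frac{dt}{x-y_\pm},\qquad dy_\pm=\frac{2\,dt}{y_\pm-x}.$$
The three points are distinct for almost every $t$.

Let $v_t=2/(z-x(t))$, and solve $\partial_tC_t=-[v_tC_t]'$ with $C_0=A_0$. Stop at time $1$, or earlier if any of these data leaves a small neighbourhood of its initial value. By Girsanov's theorem, add the bounded drift $2C_t(x)/q$ to $x$. Then
$$A_t=\frac q{z-x}-\sum_\pm\frac{q/2}{z-y_\pm}+C_t$$
starts at $A_0$ and satisfies (S) in integrated form, with $y_\pm$ as additional force points.

The drift computation of Lemma 8 is valid for almost every $t$, so we obtain an exploration. Its state depends analytically on finitely many parameters, namely $x$, $y_\pm$ and those of $C_t$. This completes the proof of Theorem B. ∎

**Proof of Theorem A.** Consider a stationary exploration. Theorem B(2) with $d=0$ shows that its states are rational of degree at most $3$. Since $\Omega$ is connected, the function $a$ is itself rational, and all states lie in one Möbius orbit. The type is therefore constant, so $\mathcal T=[0,\zeta)$ in Section 6. Thus (S) holds throughout, and in particular $A_0$ has a seed. Lemmas 8 and 9 give the converse.

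Place a seed at $0$. The other residues sum to $-2\chi-q=2r$. There are three possibilities for the other poles:

* there is at most one, of order at most two, which we place at $\infty$;
* there are two simple real poles, which we place at $\pm2$;
* there is one conjugate pair of simple poles, which we place at $\pm2i$.

Integrating gives the three means in part 1.

If only one seed is used, then $\mu_t=\delta_{x_1(t)}$. In the normalisation (2), the system (S) is then an autonomous equation with smooth coefficients, so its law is determined by $A_0$. Chordal, dipolar and radial SLE with drift are coupled with these three means, up to the sign of the field ([IKV, Proposition 2 and its proof], [TV]). They are therefore these solutions. This proves part 2.

The degree bound allows at most three seeds. Two seeds with residues $q_1,q_2$ can always be completed by a third point with residue $-2\chi-q_1-q_2$, possibly zero. Among three seeds, two have the same residue $q$, and the third has residue $q$ or $-1/q$. The residue sum then gives, respectively,
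$$3q=-2(q-1/q)\iff q^2=\tfrac25,\qquad 2q-1/q=-2(q-1/q)\iff q^2=\tfrac34.$$
These are the parameters $(10,10,10)$ and $(16/3,16/3,3)$. The values of $\chi^2=(q-1/q)^2$ are $9/10$ and $1/12$.

It remains to construct the flows. Let $A=\sum_{l=1}^3q_l/(z-x_l)$ with $\sum q_l=-2\chi$, where $x_1,\dots,x_k$ are seeds. For $j\le k$, let $\sigma_j$ be the real quadratic with $\sigma_j(x_l)=-2\delta_{jl}/q_j$. For a real quadratic $\sigma_0$, consider
$$dw_t=b(w_t)\,dt+\sum_{j=1}^k\sigma_j(w_t)\circ dB^j_t,\qquad b=\sum_{j=1}^k\frac2{z-x_j}+\sigma_0 .$$
Factoring out the Möbius-valued flow generated by $\sigma_0,\dots,\sigma_k$ leaves a Loewner equation with $k$ poles. So the domains of $w_t$ satisfy (E1).

By (3), $\sigma_jA+\chi\sigma_j'$ equals $-2/(z-x_j)$ plus a real constant. If $f'=A$, the Itô drift of $f(w_t)+\chi\log w_t'$ is therefore
$$bA+\chi b'+\sum_{j=1}^k\frac{\sigma_j}{(z-x_j)^2},$$
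evaluated at $w_t$. This function is bounded at $\infty$, and its double poles have coefficients $2(q_j-\chi-1/q_j)=0$. Its residue at a pole $x_l$ of $A$ is $q_l\sigma_0(x_l)$ plus a term independent of $\sigma_0$. Choose $\sigma_0$ to cancel these residues, of which there are at most three.

The drift is then a real constant. With $u=\operatorname{Im}f$, the process $h_t=u\circ w_t+\chi\arg w_t'$ satisfies
$$dh_t=-2\sum_{j=1}^k\operatorname{Im}\frac1{w_t-x_j}\,dB_t^j .$$
By (4), the Möbius invariance of $G_{\mathbb H}$ and Lemma 1, this is a stationary exploration. ∎
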